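\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BP}{\mathcal{P}}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\Class}{\boldsymbol{A}}
\newcommand{\BG}{\mathfrak{B}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle {#1}\rangle_{{}_{#2}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
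\numberwithin{equation}{section}

\begin{document}
\title{On Bellman functions for averaging classes\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the families of averaging kernels on~$\R^n$ for which the Bellman functions of~$\BMO$ and of the Muckenhoupt classes are the minimal locally concave functions. Cubes violate the criterion in every dimension~$n\geq 2$, so some sharp constants for~$\BMO$ change already between the line and the plane. The Gauss, Poisson, and Green kernels satisfy it in all dimensions.
\end{abstract}

\section{Introduction}
Stolyarov and Zatitskiy proved in~\cite{SZ2016} and~\cite{SZ2022} that sharp integral estimates for~$\BMO$, the Muckenhoupt classes, and similar classes on an interval or a circle are given by minimal locally concave functions. We study whether this principle survives when the test functions depend on several variables.

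Slavin and Vasyunin raised in~\cite{SV2012} the possibility that the Bellman functions of~$\BMO$ do not depend on the dimension. Several results point in this direction. For averages over all rectangles, there is a rising sun lemma~\cite{KLS}, and it leads to the one-dimensional constants~\cite{Kor}; however, rectangles define a space smaller than~$\BMO$. For heat and Poisson averages, Slavin and Zatitskii~\cite{SlZ} proved that the one-dimensional estimates remain true, without showing that they remain sharp. For cubes, Xie~\cite{Xie} has recently obtained a John--Nirenberg inequality with absolute constants, improving the bound of Wik~\cite{Wik}. The best constants for cubes have remained unknown, see~\cite{BDG} and~\cite{SVZ}.

We have three main results. Theorem~\ref{Criterion} says that, for an arbitrary compact family of averaging kernels, the principle is equivalent to a single inequality of rising sun type, which does not depend on the class in question. Theorem~\ref{BoxTheorem} says that this inequality fails for cubes, and for boxes of any bounded eccentricity, whenever~$n\geq 2$. In particular, the Bellman functions of~$\BMO$ do depend on the dimension, and Klemes' rearrangement inequality~\cite{Klemes} fails for squares. Theorem~\ref{KernelTheorem} establishes the principle in all dimensions for the Gauss kernel, the Poisson kernel, and kernels that are subharmonic outside the origin.

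The definitions and statements occupy Sections~\ref{S2}--\ref{S4}, and the proofs are given in Sections~\ref{S5}--\ref{S7}. Section~\ref{S8} explains what remains open.

\section{Classes of functions}\label{S2}
We identify functions on~$\T^n=\R^n/\Z^n$ with periodic functions on~$\R^n$. An integral without an indicated domain is taken over~$\T^n$. By a \emph{family of kernels} we mean a non-empty compact set~$\K\subset L_1(\R^n)$ of non-negative functions with unit integral. A triple~$W=(K,y,r)$, where~$K\in\K$, $y\in\T^n$, and~$0<r<\infty$, is called a \emph{window}. We set
\begin{equation}
\av{\varphi}{W}=\int_{\R^n}\varphi(y+rz)K(z)\,dz,\qquad \Var_W\varphi=\av{\varphi^2}{W}-\av{\varphi}{W}^2,\qquad \|\varphi\|_{\K}^2=\sup_W\Var_W\varphi.
\end{equation}
In each of the following examples,~$\|\cdot\|_{\K}$ is an equivalent seminorm on the classical space~$\BMO$.

\paragraph{Cubes and boxes.} Let~$\Lambda\geq 1$. A \emph{$\Lambda$-box} is a closed rectangular parallelepiped with edges parallel to the axes such that the ratio of any two edges is at most~$\Lambda$. Let~$\K_\Lambda$ consist of the normalized indicators of the boxes~$\prod_i[0,a_i]$ with~$1\leq a_i\leq\Lambda$. Its windows give the averages over all~$\Lambda$-boxes. The case~$\Lambda=1$ corresponds to cubes.

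\paragraph{Semigroup kernels.} The family consists of the Gauss kernel~$e^{-\pi|z|^2}$, or of the Poisson kernel~$c_n(1+|z|^2)^{-(n+1)/2}$. The latter choice gives the Garsia norm.

\paragraph{Subharmonic kernels.} We call a kernel~$K$ \emph{subharmonic} if
\begin{equation}\label{Subharmonic}
\Delta K=\nu-\nu(\R^n)\delta_0
\end{equation}
in the sense of distributions, where~$\nu$ is a finite non-negative measure. The basic examples are the Bessel kernel~$(1-\Delta)^{-1}\delta_0$ and the normalized Green function of the unit ball. In the plane, the latter equals~$\frac{2}{\pi}\log_+\frac{1}{|z|}$.

\medskip

For a bounded function~$\Psi\colon\T^n\to\R^d$, let~$\BP(\Psi)$ be the closure of the set of all its averages~$\av{\Psi}{W}$. The functions~$\Psi(r\,\cdot)$ tend weakly-$*$ to~$\int\Psi$ as~$r\to\infty$, so~$\int\Psi\in\BP(\Psi)$.

\begin{Le}\label{Compactness}
Let~$\Psi$ be continuous. Then~$W\mapsto\av{\Psi}{W}$ extends to a continuous function on the compact space~$\K\times\T^n\times[0,\infty]$. The extension equals~$\Psi(y)$ at~$r=0$ and equals~$\int\Psi$ at~$r=\infty$.
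\end{Le}
\begin{proof}
By uniform approximation, it is enough to consider~$\Psi(x)=e^{2\pi i k\cdot x}$ with~$k\ne0$. Its average is~$\Psi(y)\hat K(-rk)$. By the Riemann--Lebesgue lemma, this expression tends to zero as~$r\to\infty$, uniformly over the compact set~$\K$.
\end{proof}

Now we describe the domains. Let~$g<G$ be strictly convex functions on an open interval~$D\subset\R$, and let~$G\in C^2$. We assume that~$g$ tends to~$+\infty$ at the finite endpoints of~$D$ and that every tangent to the graph of~$G$ meets the graph of~$g$ twice. Put
\begin{equation}
\Omega=\{x\mid g(x_1)\leq x_2\leq G(x_1)\},\qquad \Omega_1=\{x\mid x_2>G(x_1)\},\qquad \Omega^*=\Omega\setminus\cl\Omega_1,
\end{equation}
where~$x_1\in D$. The set~$\Omega$ satisfies the strict convexity and cone conditions of~\cite{SZ2022}. As in that paper, we call it a \emph{lens}.

The class~$\Class(\K)$ consists of the measurable functions~$\varphi$ on~$\T^n$ that take values in a compact subset of~$D$ and satisfy
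\begin{equation}\label{ClassCondition}
\av{g(\varphi)}{W}\leq G(\av{\varphi}{W})\quad\text{for every window } W.
\end{equation}
The class~$\Class(I)$ is defined in the same way for functions on~$I=[0,1]$, with the averages over the subintervals of~$I$.

\paragraph{The space~$\BMO$.} If~$g(t)=t^2$ and~$G(t)=t^2+\eps^2$, then~\eqref{ClassCondition} means~$\|\varphi\|_{\K}\leq\eps$.

\paragraph{Muckenhoupt classes.} Let~$D=(0,\infty)$ and~$\delta>1$. The choice~$g(t)=t^{-1/(p-1)}$, $G(t)=g(t/\delta)$ gives the weights whose~$A_p$ characteristic with respect to~$\K$ is at most~$\delta$. For~$p=\infty$, one takes~$g(t)=-\log t$.

\section{Functionals and locally concave functions}\label{S3}
We call a function~$f\colon D\to\R$ \emph{admissible} if it is lower semi-continuous, locally bounded, and bounded from below. Its Bellman function is
\begin{equation}
\Bell_f^{\K}(x)=\sup\Big\{\int f(\varphi)\;\Big|\;\varphi\in\Class(\K),\ \int\varphi=x_1,\ \int g(\varphi)=x_2\Big\},\qquad x\in\Omega^*.
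\end{equation}
A function~$H\colon\Omega^*\to\R\cup\{+\infty\}$ is \emph{locally concave} if it is concave on every segment contained in~$\Omega^*$. We write~$\BG_f$ for the pointwise minimal locally concave function such that~$\BG_f(t,g(t))\geq f(t)$ for all~$t\in D$.

A \emph{simple~$\Omega^*$-martingale} is a finite martingale~$M_0,\ldots,M_N$ on a finite probability space with the following properties: $M_0$ is constant, the values of~$M_N$ lie on the graph of~$g$, and the convex hull of the values of~$M_{k+1}$ on any atom of the~$k$-th algebra lies in~$\Omega^*$. We need two facts from the one-dimensional theory.

\begin{Th}[Theorem~4.4, Proposition~5.4, Lemmas~4.8 and~4.10 in~\cite{SZ2022}]\label{Known}
Let~$f$ be admissible and let~$x\in\Omega^*$.
\begin{enumerate}[\upshape(a)]
\item If~$\psi\in\Class(I)$ and~$(\av{\psi}{I},\av{g(\psi)}{I})=x$, then~$\av{f(\psi)}{I}\leq\BG_f(x)$.
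\item The value~$\BG_f(x)$ is the supremum of~$\mathbb{E}f(\xi)$ over simple~$\Omega^*$-martingales with~$M_0=x$ and~$M_N=(\xi,g(\xi))$.
\end{enumerate}
\end{Th}
For sufficiently regular data, the function~$\BG_f$ can be computed, see~\cite{ISVZ}. Thus, the identity~$\Bell_f^{\K}=\BG_f$ yields explicit sharp estimates whenever it is true.

\section{The rising sun inequality}\label{S4}
\begin{Def}\label{RS}
A family~$\K$ satisfies the \emph{rising sun inequality} if~$\int h\leq 0$ for any continuous functions~$\sigma,h\colon\T^n\to\R$ such that
\begin{enumerate}[\upshape 1)]
\item $\int\sigma<0$;
\item $h\leq0$ on the set~$\{\sigma\leq0\}$;
\item $\av{h}{W}\leq0$ for every window~$W$ with~$\av{\sigma}{W}=0$.
\end{enumerate}
\end{Def}
The name has the following origin. If the set~$\{\sigma>0\}$ is covered by disjoint boxes on each of which~$\sigma$ has mean zero, then the inequality follows by summation. It is known that such coverings by cubes need not exist, see~\cite{Kor}. This alone says nothing about Definition~\ref{RS}, because any fractional covering with total weight one on~$\{\sigma>0\}$ and at most one elsewhere would serve equally well.

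Let~$\varphi^*$ denote the non-increasing function on~$I$ that has the same distribution as~$\varphi$.

\begin{Th}\label{Criterion}
Let~$\K$ be a family of kernels on~$\R^n$ and let~$\Omega$ be a lens. Then~$\Bell_f^{\K}\geq\BG_f$ on~$\Omega^*$ for every admissible~$f$, and the following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\K$ satisfies the rising sun inequality;
\item $\varphi^*\in\Class(I)$ for every~$\varphi\in\Class(\K)$;
\item $\Bell_f^{\K}=\BG_f$ on~$\Omega^*$ for every admissible~$f$.
\end{enumerate}
\end{Th}
The lens does not appear in~(i). Therefore, if the one-dimensional theory is valid for one of our classes, say for one ball of~$A_2$, then it is valid for all of them.

\begin{Th}\label{BoxTheorem}
Let~$n\geq2$ and~$1\leq\Lambda<\infty$. The family~$\K_\Lambda$ does not satisfy the rising sun inequality. Consequently, statements~\textup{(ii)} and~\textup{(iii)} fail for~$\K_\Lambda$ and every lens.
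\end{Th}

In particular, in the plane the monotone rearrangement can increase both the quadratic~$\BMO$ norm and the~$A_p$ characteristic taken over squares. We state two further consequences. On the line, the inequality~$\|\psi\|_{L_2}^2\leq2\|\psi\|_{L_1}\|\psi\|_{\BMO}$ holds for the quadratic norm and is sharp, see~\cite{SVZ}.

\begin{Cor}\label{Multiplicative}
Let~$n\geq2$ and~$\Lambda\geq1$. Equip~$\BMO(\R^n)$ with the quadratic norm over~$\Lambda$-boxes. There exists a bounded compactly supported function~$\psi$ such that
\begin{equation}
\|\psi\|_{L_2(\R^n)}^2>2\|\psi\|_{L_1(\R^n)}\|\psi\|_{\BMO(\R^n)}.
\end{equation}
\end{Cor}

The second consequence concerns the classical~$L_1$-based norm. The rearrangement does not increase this norm on an interval~\cite{Klemes}, and the same is true in all dimensions if all rectangles are allowed~\cite{Kor}. The best constant for cubes is discussed in~\cite{BDG}. We show that it exceeds one.

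\begin{Cor}\label{KlemesFails}
Let~$n\geq2$ and~$\Lambda\geq1$. There exists a bounded function~$\varphi\geq0$ on~$[0,1]^n$ such that
\begin{equation}
\sup_{J\subset I}\av{|\varphi^*-\av{\varphi^*}{J}|}{J}>\sup_{R\subset[0,1]^n}\av{|\varphi-\av{\varphi}{R}|}{R},
\end{equation}
where~$J$ runs through intervals and~$R$ runs through~$\Lambda$-boxes.
\end{Cor}

Other equivalent norms on~$\BMO$ behave differently.

\begin{Th}\label{KernelTheorem}
Let~$n\geq1$. Assume~$\K$ contains the Gauss kernel, the Poisson kernel, or a subharmonic kernel. Then~$\K$ satisfies the rising sun inequality. Consequently, statements~\textup{(ii)} and~\textup{(iii)} hold for~$\K$ and every lens.
\end{Th}

For the Gauss and Poisson kernels and the classes~$\BMO$ and~$A_p$, the upper estimate in~(iii) is essentially due to~\cite{SlZ}. As an illustration, take the lens of~$\BMO$ and~$f(t)=e^t$. By~\cite{SV2011}, the supremum of~$\BG_f(0,x_2)$ over~$0\leq x_2<\eps^2$ equals~$e^{-\eps}/(1-\eps)$ when~$\eps<1$. Truncation does not increase~$\|\cdot\|_{\K}$, so Fatou's lemma removes the boundedness assumption, and we get the following.

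\begin{Cor}\label{JN}
Let~$\K$ be as in Theorem~\textup{\ref{KernelTheorem}} and let~$0<\eps<1$. If~$\varphi\in L_1(\T^n)$, $\int\varphi=0$, and~$\|\varphi\|_{\K}\leq\eps$, then
\begin{equation}
\int e^{\varphi}\leq\frac{e^{-\eps}}{1-\eps}.
\end{equation}
The constant is sharp for every~$n$ and every~$\eps$.
\end{Cor}
The right-hand side is unbounded as~$\eps\to1$. Hence, the John--Nirenberg constants of the heat and Garsia norms, which were shown in~\cite{SlZ} to be at least one, are equal to one.

\section{Proof of Theorem~\ref{Criterion}}\label{S5}
A \emph{step function} is a function on~$\T^n$ that is constant on each of finitely many disjoint open sets of full total measure. We need three lemmas. The first is a several-variable substitute for the homogenization procedure of~\cite{SZ2021}. It performs one step of a martingale.

\begin{Le}[Gluing lemma]\label{Gluing}
Let~$\Psi$ be a step function that equals~$a_i\in\R^d$ on the open set~$E_i$. Let~$a_i=\sum_j\alpha_{ij}a_{ij}$ be finite convex combinations, let~$C_i=\conv\{a_{ij}\}_j$, and let~$\eta>0$. There exist disjoint open sets~$E_{ij}\subset E_i$ with~$|E_{ij}|=\alpha_{ij}|E_i|$ and the following property. If~$\Phi=a_{ij}$ on~$E_{ij}$, then~$\BP(\Phi)$ lies within distance~$\eta$ of~$\BP(\Psi)\cup\bigcup_iC_i$.
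\end{Le}

\begin{Le}\label{Measurable}
Let~$\K$ satisfy the rising sun inequality. Let~$\sigma$ and~$h$ be bounded measurable functions that satisfy conditions~\textup{1)} and~\textup{2)} of Definition~\textup{\ref{RS}}. If~$\av{h}{W}\leq C\av{\sigma}{W}^2$ for some~$C>0$ and all~$W$, then~$\int h\leq0$.
\end{Le}

\begin{Le}\label{Violation}
Assume~$\K$ does not satisfy the rising sun inequality. Then there exist an~$\R^2$-valued step function~$(\sigma,h)$ and a number~$c>0$ such that~$\int\sigma<0<\int h$, the function~$h$ is negative on~$\{\sigma\leq0\}$, and
\begin{equation}\label{Gap}
y\in\BP(\sigma,h),\quad |y_1|\leq c\quad\Longrightarrow\quad y_2\leq-c.
\end{equation}
\end{Le}
Note that these properties persist, with another~$c$, when~$\sigma$ and~$h$ are multiplied by positive constants.

\begin{proof}[Proof of Theorem~\ref{Criterion}]
We begin with the inequality~$\Bell_f^{\K}\geq\BG_f$. Let~$M$ be a simple~$\Omega^*$-martingale with~$M_0=x$. The finitely many convex hulls from its definition lie at a positive distance from~$\cl\Omega_1$. Start with the constant function~$x$ and apply Lemma~\ref{Gluing} once for each step of~$M$, the sets~$E_i$ corresponding to the atoms. If~$\eta$ is small, we arrive at a step function~$\Phi=(\varphi,g(\varphi))$ that is distributed as~$M_N$ and satisfies~$\BP(\Phi)\cap\cl\Omega_1=\varnothing$. Thus,~$\varphi\in\Class(\K)$, and the inequality follows from Theorem~\ref{Known}(b).

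\paragraph{Implication (i)$\Rightarrow$(ii).} The scheme of this step goes back to Klemes~\cite{Klemes}. Let~$\varphi\in\Class(\K)$, let~$J\subset I$ be an interval, and let~$\lambda=\av{\varphi^*}{J}$. We must show that~$\av{g(\varphi^*)}{J}\leq G(\lambda)$. We may assume that~$\varphi^*$ is not essentially constant on~$J$. We may also assume~$\lambda\geq\int\varphi$, since the other case is obtained by changing the sign of~$\varphi$ and reflecting the lens.

The mean of~$\varphi^*$ over~$[0,\tau]$ is continuous in~$\tau$. It is at least~$\lambda$ for~$\tau=\sup J$ and at most~$\lambda$ for~$\tau=1$. So, there is an interval~$T=[0,\tau]\supset J$ with~$\av{\varphi^*}{T}=\lambda$. We claim that
\begin{equation}\label{Tail}
\av{g(\varphi^*)}{T}\leq G(\lambda).
\end{equation}
If~$\lambda=\int\varphi$, we take~$T=I$, and~\eqref{Tail} follows from~\eqref{ClassCondition} as~$r\to\infty$. Otherwise~$\tau<1$. Put~$a=\varphi^*(\tau)$; then~$a<\lambda$. Consider the convex function
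\begin{equation}
q(t)=g(t)-G(\lambda)-\kappa(t-\lambda),
\end{equation}
where~$\kappa$ is determined by~$q(a)=0$. Since~$q(\lambda)<0$, we have~$q\leq0$ on~$[a,\lambda]$ and~$q\geq0$ to the left of~$a$. Set~$\sigma=\varphi-\lambda$ and~$h=q(\max(\varphi,a))$. Then~$\int\sigma<0$, $h\leq0$ on~$\{\sigma\leq0\}$, and~$h\leq q(\varphi)$. Let~$\eta>0$. For any window, with~$m=\av{\varphi}{W}$, condition~\eqref{ClassCondition} gives
\begin{equation}
\av{h}{W}\leq G(m)-G(\lambda)-\kappa(m-\lambda)\leq C|m-\lambda|\leq\eta+\frac{C^2}{4\eta}\av{\sigma}{W}^2.
\end{equation}
The constant~$C$ does not depend on~$W$ because~$m$ stays in a compact subset of~$D$. By Lemma~\ref{Measurable}, $\int(h-\eta)\leq0$ for every~$\eta>0$. This proves~\eqref{Tail}, since~$\int h=|T|(\av{g(\varphi^*)}{T}-G(\lambda))$.

To pass from~$T$ to~$J$, subtract from~$g$ the affine function that agrees with it at the essential infimum and the essential supremum of~$\varphi^*$ on~$J$. Call the difference~$p$. By monotonicity,~$p(\varphi^*)\leq0$ on~$J$ and~$p(\varphi^*)\geq0$ on~$T\setminus J$. Hence,~$\av{p(\varphi^*)}{J}\leq\av{p(\varphi^*)}{T}$. The means of~$\varphi^*$ over~$J$ and~$T$ coincide, so~$\av{g(\varphi^*)}{J}\leq\av{g(\varphi^*)}{T}\leq G(\lambda)$.

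\paragraph{Implication (ii)$\Rightarrow$(iii).} Theorem~\ref{Known}(a) applied to~$\varphi^*$ yields~$\Bell_f^{\K}\leq\BG_f$. The reverse inequality has been proved above.

\paragraph{Implication (iii)$\Rightarrow$(i).} Assume~(i) fails and take~$\sigma$ and~$h$ from Lemma~\ref{Violation}. Fix~$\lambda\in D$. Subtracting the same affine function from~$g$ and~$G$ changes neither the class nor the validity of~(iii). So, we may assume~$G(\lambda)=G'(\lambda)=0$. Then~$G>0$ away from~$\lambda$, and~$g$ is negative exactly on an interval~$(a,b)\ni\lambda$ with~$a,b\in D$.

Multiply~$\sigma$ by a small constant so that the values of~$\lambda+\sigma$ lie in~$(a,b)$. Then multiply~$h$ by a small constant so that~$h>g(\lambda+\sigma)$ and so that~$y_2<G(\lambda+y_1)$ for all~$y\in\BP(\sigma,h)$. The latter is possible by~\eqref{Gap}. The step function~$\Psi=(\lambda+\sigma,h)$ and its mean~$x=\int\Psi$ satisfy
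\begin{equation}
\BP(\Psi)\subset\Omega^*,\qquad x_1<\lambda,\qquad x_2>0.
\end{equation}

Through each value~$y$ of~$\Psi$ we draw a chord of the graph of~$g$ that lies in~$\Omega^*$ and to the right of~$a$. If~$y_2<0$, the horizontal chord has these properties. If~$y_2\geq0$, then~$y_1>\lambda$, and we take the line through~$y$ with the positive slope~$G'(y_1)$. It runs strictly below a tangent to the graph of~$G$. Therefore, it misses~$\cl\Omega_1$ and meets the graph of~$g$ twice. Its height at~$\lambda$ is negative, and hence so is its height at~$a$. Since~$g(a)=0$, the left endpoint of the chord lies to the right of~$a$.

Apply Lemma~\ref{Gluing} with a small~$\eta$ to split each value of~$\Psi$ into the endpoints of its chord. We obtain a step function~$\varphi$ such that
\begin{equation}\label{BadFunction}
\varphi>a,\qquad\BP(\varphi,g(\varphi))\subset\Omega^*,\qquad\int\varphi=x_1<\lambda,\qquad\int g(\varphi)=x_2>0.
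\end{equation}
Define the admissible function~$f(t)=g(\max(t,a))$ and the function
\begin{equation}
H(y)=\begin{cases}\min(y_2,0),\quad&y_1<\lambda;\\ y_2,&y_1\geq\lambda.\end{cases}
\end{equation}
The points of~$\Omega^*$ with~$y_1=\lambda$ have~$y_2<0$, so the two formulas agree near them. Thus,~$H$ is locally concave on~$\Omega^*$. Also~$H(t,g(t))=f(t)$. Consequently,
\begin{equation}
\BG_f(x)\leq H(x)=0<x_2=\int f(\varphi)\leq\Bell_f^{\K}(x),
\end{equation}
and~(iii) fails.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Gluing}]
We regard the~$E_i$ as periodic subsets of~$\R^n$. Let~$N\geq2$. Decompose~$E_i$ into the maximal dyadic cubes~$S$ of side at most one that satisfy
\begin{equation}\label{Whitney}
N\diam S\leq\dist(S,\R^n\setminus E_i).
\end{equation}
Cut each such cube, in the same way, into open parallel slabs of relative volumes~$\alpha_{ij}$. Let~$E_{ij}$ be the union of the~$j$-th slabs. Then~$\Phi$ is periodic, and~$\Phi-\Psi$ has mean zero on every~$S$.

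Let~$A>0$ be a bound for all~$|a_{ij}|$. By compactness, there are numbers~$L$ and~$\rho$ such that each~$K\in\K$ lies within~$L_1$-distance~$\eta/(4A)$ of an~$L$-Lipschitz probability density supported in~$B(0,\rho)$. Replacing~$K$ by this density changes the averages of~$\Phi$ and~$\Psi$ by at most~$\eta/4$. Let~$W$ be the modified window with center~$y$ and scale~$r$.

If the ball~$B(y,\rho r)$ is contained in some~$E_i$, then~$\av{\Phi}{W}\in C_i$. Otherwise, by~\eqref{Whitney}, every cube~$S$ that meets this ball has diameter at most~$2\rho r/N$, and so lies in~$B(y,2\rho r)$. The rescaled density oscillates by at most~$Lr^{-n-1}\cdot2\rho r/N$ on such a cube. Hence,
\begin{equation}
|\av{\Phi}{W}-\av{\Psi}{W}|\leq2A\,|B(y,2\rho r)|\,\frac{2L\rho}{Nr^n}.
\end{equation}
The right-hand side does not depend on~$y$ or~$r$, and it is less than~$\eta/2$ for large~$N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Measurable}]
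The hypothesis may be written as~$\av{h-C\sigma^2}{W}+C\Var_W\sigma\leq0$. Let~$\{\rho_k\}$ be a smooth non-negative approximate identity, and let
\begin{equation}
\sigma_k=\sigma*\rho_k,\qquad h_k=(h-C\sigma^2)*\rho_k+C\sigma_k^2.
\end{equation}
The functional~$\Var_W$ is convex and the set of windows is translation invariant. Therefore,~$\av{h_k}{W}\leq C\av{\sigma_k}{W}^2$ for all~$W$. Letting~$r\to0$, we get~$h_k\leq C\sigma_k^2$, and thus,~$h\leq C\sigma^2$ almost everywhere. Together with condition~2), this gives~$h\leq C\sigma_+^2$.

The continuous functions~$\sigma_k$ and~$\min(h_k,C(\sigma_k)_+^2)$ satisfy all three conditions of Definition~\ref{RS}. So, the second function has a non-positive integral. It converges to~$\min(h,C\sigma_+^2)=h$ in~$L_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Violation}]
Take continuous~$\sigma$ and~$h$ that satisfy the conditions of Definition~\ref{RS} and have~$\int h>0$. Subtract from~$h$ a positive constant smaller than~$\int h$. Now~$h<0$ on~$\{\sigma\leq0\}$. By Lemma~\ref{Compactness}, the compact set~$\BP(\sigma,h)$ consists of the window averages, the values, and the mean of~$(\sigma,h)$. None of these points lies on the closed ray~$\{0\}\times[0,\infty)$.

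Replace~$(\sigma,h)$ on each open cube of a fine grid by its value at the center. The change is uniformly small, so the signs of the integrals are preserved and~$\BP(\sigma,h)$ still misses the ray. This implies~\eqref{Gap}.
\end{proof}

\section{Proof of Theorem~\ref{BoxTheorem}}\label{S6}
We may assume~$n=2$: the projection of a~$\Lambda$-box onto a coordinate plane is a~$\Lambda$-box, so a planar example works in every dimension. The size of the period is irrelevant. We first construct~$h$ together with an open set~$U$, and then take~$\sigma$ very negative on~$U$.

\subsection{Construction of the example}
We say that a box \emph{touches} an open set~$U$ if it meets~$\cl U$ and does not meet~$U$.

\begin{Le}\label{Touching}
There exist a non-empty open set~$U\subset\R^2$ and a continuous function~$h$, both periodic with respect to a square lattice, with the following properties: $h$ has positive mean, $h<0$ on~$\cl U$, and~$\int_Rh<0$ for every~$\Lambda$-box~$R$ that touches~$U$.
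\end{Le}
\begin{proof}
Fix an integer~$k>45\Lambda$ and define
\begin{equation}\label{Scales}
a_1=2,\qquad w_j=2\Lambda(a_j+1)+2,\qquad b_j=2\Lambda w_j+1,\qquad a_{j+1}=b_j+1.
\end{equation}
Choose real numbers~$p_1,\ldots,p_k$ so that the intervals~$[p_j-w_j-1,p_j+w_j+1]$ are pairwise disjoint. Let~$\beta$ be an even continuous non-negative function with unit integral, supported in~$[-\frac12,\frac12]$. Put
\begin{equation}
\begin{gathered}
v_j(t)=\beta(t)-\beta(t-a_j)-\beta(t+a_j)+\beta(t-b_j)+\beta(t+b_j),\\
h_0(s,t)=\sum_{j=1}^k\beta(s-p_j)v_j(t).
\end{gathered}
\end{equation}
In other words,~$h_0$ consists of~$k$ vertical columns of rapidly growing heights. Each column carries five unit masses with the signs~$+,-,+,-,+$, so the total mass is~$k$. On both sides of the~$j$-th column we place \emph{posts}, the open squares of side two centered at~$(p_j\pm w_j,0)$.

Let~$L$ be so large that the posts and the support of~$h_0$ lie in~$[-L/2,L/2]^2$. On the square~$[-3L/2,3L/2]^2$, we define~$U$ as the union of the posts and the complement of~$[-L,L]^2$, and we set
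\begin{equation}
h=h_0-5\Lambda L^{-2}.
\end{equation}
Extend~$U$ and~$h$ periodically. The integral of~$h$ over the period is~$k-45\Lambda>0$, and~$h<0$ on~$\cl U$.

Let~$R=J_1\times J_2$ be a~$\Lambda$-box that touches~$U$. We may assume~$R\subset[-L,L]^2$. If~$\int_Rh_0\leq0$, then~$\int_Rh<0$. We consider two cases.

\paragraph{Case~$J_2\cap(-\frac12,\frac12)\ne\varnothing$.} We may assume that~$J_1$ meets~$(p_j-\frac12,p_j+\frac12)$ for some~$j$, since otherwise~$\int_Rh_0=0$. The box avoids the posts, so
\begin{equation}\label{Between}
J_1\subset[p_j-w_j+1,\,p_j+w_j-1].
\end{equation}
Thus,~$R$ meets no other column, and~$|J_2|\leq2\Lambda w_j=b_j-1$. It follows that~$J_2\subset(-b_j+\frac12,b_j-\frac12)$. So,~$R$ misses the masses at the heights~$\pm b_j$ and does not reach the boundary of~$[-L,L]^2$.

Therefore,~$R$ touches one of the two neighboring posts, and~$J_1$ contains an endpoint of the interval in~\eqref{Between}. Then~$|J_1|\geq w_j-\frac32$, and by~\eqref{Scales}, $|J_2|>2a_j+2$. An interval of this length that meets~$(-\frac12,\frac12)$ contains either~$[a_j-\frac12,a_j+\frac12]$ or~$[-a_j-\frac12,-a_j+\frac12]$. Hence,~$\int_{J_2}v_j\leq0$ and~$\int_Rh_0\leq0$.

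\paragraph{Case~$J_2\cap(-\frac12,\frac12)=\varnothing$.} By symmetry, let~$J_2\subset[\frac12,\infty)$. Then~$\int_{J_2}v_j\leq1$ for every~$j$, and this integral can be positive only if
\begin{equation}\label{Cut}
a_j-\tfrac12<\min J_2<b_j+\tfrac12.
\end{equation}
Indeed, if~$J_2$ starts at or below~$a_j-\frac12$ and reaches the positive mass at~$b_j$, then it contains the entire negative mass at~$a_j$. By~\eqref{Scales}, condition~\eqref{Cut} holds for at most one~$j$. Thus,~$\int_Rh_0\leq1$.

Assume~$\int_Rh_0>0$. Then~$\min J_2>\frac32$, so~$R$ does not touch any post. Hence, it meets both the boundary of~$[-L,L]^2$ and the support of~$h_0$. One of its sides is at least~$L/2$, so~$|R|\geq L^2/(4\Lambda)$ and~$\int_Rh\leq1-\frac54<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BoxTheorem}]
Take~$U$ and~$h$ from Lemma~\ref{Touching}. Let~$u(z)=\dist(z,\R^2\setminus U)$ and~$\sigma_m=1-mu$. For large~$m$, the mean of~$\sigma_m$ is negative. The set~$\{\sigma_m\leq0\}$ lies in~$U$, where~$h<0$. It remains to verify condition~3) of Definition~\ref{RS} for some large~$m$.

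Assume the contrary. Then there are~$\Lambda$-boxes~$R_m$ such that
\begin{equation}
\av{u}{R_m}=1/m\qquad\text{and}\qquad\av{h}{R_m}>0.
\end{equation}
Since~$u$ has positive mean, Lemma~\ref{Compactness} shows that the diameters of the~$R_m$ are bounded. After translations by periods, a subsequence converges either to a point or to a~$\Lambda$-box. Every~$R_m$ meets~$U$, so the limit meets~$\cl U$.

If the limit is a point, then~$h\geq0$ at a point of~$\cl U$, which is false. If it is a box~$R$, then~$\av{u}{R}=0$, so~$R$ touches~$U$. At the same time~$\av{h}{R}\geq0$, which contradicts Lemma~\ref{Touching}.
\end{proof}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{Multiplicative}]
Use~\eqref{BadFunction} for~$\K_\Lambda$ with~$g(t)=t^2-2t$, $G(t)=(t-1)^2$, $\lambda=1$, and~$a=0$. We obtain a bounded periodic function~$\varphi>0$ with~$\|\varphi\|_{\K_\Lambda}<1$ whose moments~$m_i=\int\varphi^i$ satisfy~$m_1<1$ and~$m_2>2m_1$. Choose a continuous compactly supported function~$\chi\colon\R^n\to[0,1]$ so close to an indicator that
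\begin{equation}
m_2\int_{\R^n}\chi^2>2m_1\int_{\R^n}\chi.
\end{equation}
Let~$\psi_N(z)=\chi(z)\varphi(Nz)$. For large~$N$, we have~$\|\psi_N\|_{L_2}^2>2\|\psi_N\|_{L_1}$. It remains to show that~$\|\psi_N\|_{\BMO}\leq1$.

For any~$\Lambda$-box~$R$,
\begin{equation}
(\Var_R\psi_N)^{1/2}\leq\|\varphi\|_{\K_\Lambda}+\|\varphi\|_{L_\infty}\big(\max_R\chi-\min_R\chi\big).
\end{equation}
This is less than one if~$\diam R\leq\delta$, where~$\delta>0$ does not depend on~$N$. The functions~$|R|^{-1}\mathbf{1}_R\chi^i$ with~$\diam R\geq\delta$ and~$i=1,2$ form a relatively compact subset of~$L_1$. So, uniformly over these boxes,~$\Var_R\psi_N$ converges to
\begin{equation}
m_2\av{\chi^2}{R}-m_1^2\av{\chi}{R}^2\leq m_2\theta-m_1^2\theta^2\leq m_2-m_1^2<1,\qquad\theta=\av{\chi}{R}\in[0,1].
\end{equation}
The middle inequality holds because~$m_2>2m_1^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{KlemesFails}]
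For a probability measure~$\mu$ on the line with mean~$m$, write~$\osc\mu=\int_{\R}|\xi-m|\,d\mu(\xi)$. Take~$\sigma$ and~$h$ from Lemma~\ref{Violation} for~$\K_\Lambda$, normalized by~$|\sigma|\leq\frac12$. For a small~$\delta>0$, define non-negative step functions
\begin{equation}
t=\frac{\delta h_+}{\sigma},\qquad s=\frac{2\delta h_-}{1+\sigma},
\end{equation}
where~$h_\pm=\max(\pm h,0)$ and~$t=0$ on~$\{h\leq0\}$. Recall that~$\sigma>0$ wherever~$h>0$. For~$z\in\T^n$, let~$\mu_z$ have mass~$(1+\sigma)/2$ at the point~$1+t-s$ and mass~$(1-\sigma)/2$ at the point~$-1+t$. Then
\begin{equation}\label{Moments}
\int_{\R}|\xi|\,d\mu_z=1+\delta h,\qquad\int_{\R}\sign\xi\,d\mu_z=\sigma,\qquad\int_{\R}\xi\,d\mu_z=\sigma+O(\delta).
\end{equation}
The mean~$m$ of the mixture~$\av{\mu}{W}$ equals~$\av{\sigma}{W}+O(\delta)$, so it separates the positive atoms from the negative ones. Therefore,
\begin{equation}
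\osc\av{\mu}{W}=1+\delta\av{h}{W}-m\av{\sigma}{W}\leq1+\delta\av{h}{W}-\tfrac12\av{\sigma}{W}^2+O(\delta^2).
\end{equation}
By~\eqref{Gap}, the right-hand side is at most one for all~$W$ if~$\delta$ is small. Next, the two atoms of~$\mu_z$ are at distance at most two, so every probability measure on them also has~$\osc\leq1$.

All the~$\mu_z$ are supported on one finite set. We regard them as points of a finite-dimensional simplex, on which~$\osc$ is continuous. Apply Lemma~\ref{Gluing} to split each~$\mu_z$ into two point masses. For any~$\eta>0$, we obtain a step function~$\varphi$ with the distribution~$\int\mu_z\,dz$ whose mean oscillation over every~$\Lambda$-box is at most~$1+\eta$.

We have~$\varphi\geq-1$ and, for small~$\delta$, $\int\varphi<0$. Choose a non-degenerate interval~$T=[0,\tau]$ on which~$\varphi^*$ has mean zero. Outside~$T$, we have~$-1\leq\varphi^*\leq0$. So, by~\eqref{Moments},
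\begin{equation}
\int_T(|\varphi^*|-1)\geq\int(|\varphi|-1)=\delta\int h.
\end{equation}
The mean oscillation of~$\varphi^*$ over~$T$ is thus at least~$1+\delta\int h$. Take~$\eta<\delta\int h$ and restrict~$\varphi+1$ to the unit cube.
\end{proof}

\section{Proof of Theorem~\ref{KernelTheorem}}\label{S7}
Let~$K\in\K$ be the kernel from the statement. Assume that~$\sigma$ and~$h$ satisfy the conditions of Definition~\ref{RS} and that~$\int h>0$. Denote by~$\sigma(y,r)$ and~$h(y,r)$ their averages over the window~$(K,y,r)$, extended to~$\T^n\times[0,\infty]$ by Lemma~\ref{Compactness}.

It suffices to find a connected set~$V\subset\T^n\times[0,\infty]$ that meets both~$\{r=0\}$ and~$\{r=\infty\}$ and on which~$h(y,r)>0$. Indeed,~$\sigma(y,r)$ is positive on~$V\cap\{r=0\}$ by condition~2) and negative on~$V\cap\{r=\infty\}$ by condition~1). So, it vanishes at a point of~$V$ with~$0<r<\infty$, which contradicts condition~3).

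\paragraph{Subharmonic kernels.} The argument is a relative of the usual proofs of the rising sun lemma and of Hopf's maximal ergodic lemma. Choose a real trigonometric polynomial~$p\leq h$ with~$\int p>0$. Let~$u$ be a real trigonometric polynomial that solves~$\Delta u=p-\int p$. Taking the Fourier transform of~\eqref{Subharmonic}, we see that
\begin{equation}
r^2\int_{\R^n}\Delta u(y+rz)K(z)\,dz=\int_{\R^n}\big(u(y+rz)-u(y)\big)\,d\nu(z).
\end{equation}
Let~$y$ be a point where~$u$ attains its minimum. Then the right-hand side is non-negative for every~$r$, and so~$h(y,r)\geq\int p>0$. We take~$V=\{y\}\times[0,\infty]$.

\paragraph{Semigroup kernels.} Let~$V$ be the connected component of the relatively open set~$\{h(y,r)>0\}$ that contains~$\T^n\times\{\infty\}$. Assume~$V$ does not meet~$\{r=0\}$. Then~$V'=V\cap\{r<\infty\}$ is a non-empty open subset of~$\T^n\times(0,\infty)$, and~$h(y,r)$ vanishes on the boundary of~$V'$ in~$\T^n\times[0,\infty)$.

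For the Gauss kernel,~$h(y,r)$ solves the heat equation, with time proportional to~$r^2$. The maximum principle gives~$h(y,r)\leq0$ in~$V'$. For the Poisson kernel,~$h(y,r)$ is bounded and harmonic. The maximum principle gives~$h(y,r)-\delta r\leq0$ in~$V'$ for every~$\delta>0$. In both cases we have a contradiction.\qed

\section{Limitations and open questions}\label{S8}
Theorem~\ref{BoxTheorem} shows that the Bellman function for squares exceeds~$\BG_f$ for some~$f$. It does not compute this Bellman function, and the gap provided by the proof is very small. The functionals we use have a corner, and the construction does not apply to~$f(t)=e^t$. In particular, we do not know whether the best exponent in the John--Nirenberg inequality for squares coincides with the one-dimensional exponent.

The implication (i)$\Rightarrow$(iii) passes through the monotone rearrangement, so it is restricted to unbounded planar lenses. Lemma~\ref{Gluing} has no such restriction. Together with the martingale representation in~\cite{SZ2022}, it gives the inequality~$\Bell_f^{\K}\geq\BG_f$ for the lenses in~$\R^d$ considered there. We do not know which families of kernels satisfy the reverse inequality when~$d\geq3$.

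\begin{thebibliography}{99}
\bibitem{BDG} A.~Burchard, G.~Dafni, and R.~Gibara, \emph{Mean oscillation bounds on rearrangements}, arXiv:2011.09111.

\bibitem{ISVZ} P.~Ivanisvili, D.~Stolyarov, V.~Vasyunin, and P.~Zatitskii, \emph{Bellman functions on simple non-convex domains in the plane}, arXiv:2305.03523.

\bibitem{Klemes} I.~Klemes, \emph{A mean oscillation inequality}, Proc. Amer. Math. Soc. \textbf{93} (1985), 497--500.

\bibitem{Kor} A.~Korenovskii, \emph{Mean oscillations and equimeasurable rearrangements of functions}, Springer, 2007.

\bibitem{KLS} A.~A.~Korenovskyy, A.~K.~Lerner, and A.~M.~Stokolos, \emph{On a multidimensional form of F.~Riesz's ``rising sun'' lemma}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1437--1440.

\bibitem{SV2011} L.~Slavin and V.~Vasyunin, \emph{Sharp results in the integral-form John--Nirenberg inequality}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4135--4169.

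\bibitem{SV2012} L.~Slavin and V.~Vasyunin, \emph{Sharp~$L^p$ estimates on~$\BMO$}, Indiana Univ. Math. J. \textbf{61} (2012), 1051--1110.

\bibitem{SlZ} L.~Slavin and P.~Zatitskii, \emph{Dimension-free estimates for semigroup~$\BMO$ and~$A_p$}, arXiv:1908.02602.

\bibitem{SVZ} D.~Stolyarov, V.~Vasyunin, and P.~Zatitskiy, \emph{Sharp multiplicative inequalities with~$\BMO$~I}, arXiv:2001.09454.

\bibitem{SZ2016} D.~Stolyarov and P.~Zatitskiy, \emph{Theory of locally concave functions and its applications to sharp estimates of integral functionals}, Adv. Math. \textbf{291} (2016), 228--273.

\bibitem{SZ2021} D.~Stolyarov and P.~Zatitskiy, \emph{Sharp transference principle for~$\BMO$ and~$A_p$}, arXiv:1908.09497.

\bibitem{SZ2022} D.~Stolyarov and P.~Zatitskiy, \emph{On locally concave functions on simplest non-convex domains}, J. Math. Sci. \textbf{282} (2024), 482--510. Statement numbers refer to arXiv:2204.12719.

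\bibitem{Wik} I.~Wik, \emph{On John and Nirenberg's theorem}, Ark. Mat. \textbf{28} (1990), 193--200.

\bibitem{Xie} X.~Xie, \emph{The John--Nirenberg inequality is dimension-free}, arXiv:2612.49131.
\end{thebibliography}

\end{document}
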